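\documentclass[11pt]{article}

\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newcommand{\ket}[1]{| #1 \rangle}
\newcommand{\bra}[1]{\langle #1 |}
\newcommand{\braket}[2]{\langle #1 | #2 \rangle}
\newcommand{\E}{\mathbb{E}}
\newcommand{\re}{\operatorname{Re}}
\def\SA{\circlearrowleft}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{Optimal quantum walk search on triangular, rectangular and honeycomb 2D grids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
A lackadaisical quantum walk finds a marked vertex of a triangular, rectangular or honeycomb 2D grid in $O(\sqrt{N\log N})$ steps. By a recent result of Li, no local algorithm can improve on this order of growth.

In this paper we determine the optimal constant, together with the whole trade-off between steps and queries. We prove that the best success probability of a local algorithm with $T$ steps and $Q$ queries is $\sin^2(\min\{\Phi,\pi/2\})+o(1)$, where $\Phi^{-2}=\kappa N\ln N/T^2+N/(4Q^2)$ and $\kappa$ is an explicit constant of the grid. We also find the asymptotic success probability of the lackadaisical walk. To succeed with probability $1-o(1)$, the optimal algorithm needs $\sqrt2$ times fewer steps than this walk on the rectangular and honeycomb grids, and $\sqrt{8/3}$ times fewer on the triangular grid.
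\end{abstract}


\section{Introduction}

A discrete-time quantum walk moves a particle with an internal state along the edges of a graph. If the particle can also query whether its current vertex is marked, the walk becomes a search algorithm. Such an algorithm spends two resources, steps and queries. When steps are free, its cost is known precisely: Grover's algorithm finds one of $N$ vertices with about $\frac\pi4\sqrt N$ queries, and Zalka~\cite{Zalka} proved that the constant is optimal.

On a two-dimensional grid the steps are the larger cost. Aaronson and Ambainis~\cite{AA} defined a general model of local search and showed that $\sqrt N$ times a power of $\log N$ steps suffice on the rectangular grid. The walk of Ambainis, Kempe and Rivosh~\cite{AKR} brought this down to $O(\sqrt N\log N)$, and Tulsi~\cite{Tulsi} to $O(\sqrt{N\log N})$. Abal {\it et al.}~\cite{Abal10,Abal12} obtained the same bounds for the honeycomb and triangular grids.

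Wong~\cite{Wong} observed numerically that a lackadaisical walk, which has a weighted self-loop at every vertex, also searches the rectangular grid in $O(\sqrt{N\log N})$ steps, with success probability close to $1$. Nahimovs~\cite{Nahimovs} found the same behaviour on the triangular and honeycomb grids, with loop weight $d/N$ for a grid of degree $d$. H{\o}yer and Yu~\cite{HY} proved a constant success probability, in time of the order of the square root of the hitting time, for regular locally arc-transitive graphs.

In 2026 Li~\cite{Li} proved that every local algorithm needs $\Omega(\sqrt{N\log N})$ steps. For the rectangular grid and success probability $p$, his sharpest bound is asymptotically $(1-\sqrt{1-p})\sqrt{N\ln N/(2\pi)}$. It matches the known algorithms only up to a constant factor, and it treats queries as free. In the other direction, $O(\sqrt N)$ queries are enough if the walker makes many steps between queries~\cite{AP}; see~\cite{DH} for a related result on general graphs.

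In this paper we close the gap for both resources at once. We show that, for fixed $p\in(0,1]$, success probability $p-o(1)$ can be reached with $T$ steps and $Q$ queries if and only if
\begin{equation}\label{eq:ellipse}
\Big(\frac{T_0}{T}\Big)^2+\Big(\frac{Q_0}{Q}\Big)^2\le 1+o(1),
\end{equation}
where
$$
T_0=\arcsin(\sqrt p)\,\sqrt{\kappa N\ln N},\qquad Q_0=\tfrac12\arcsin(\sqrt p)\,\sqrt N .
$$
Here $\kappa$ equals $\frac{3\sqrt3}{16\pi}$, $\frac1{2\pi}$ and $\frac{3\sqrt3}{8\pi}$ for the triangular, rectangular and honeycomb grids. One end of the curve~\eqref{eq:ellipse} is Zalka's bound. The other end replaces Li's factor $1-\sqrt{1-p}$ by the optimal factor $\arcsin\sqrt p$. We also compute the running time of the lackadaisical walk, which turns out to be larger than $T_0$ on all three grids.


\section{Quantum walks and local search on two-dimensional grids}\label{sec:definitions}

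\subsection{Local algorithms on 2D grids}

Draw the infinite grid in the plane with regular faces and edges of length $1$. Its degree $d$ and its area per vertex $a$ are
$$
(d,a)=\big(6,\tfrac{\sqrt3}{2}\big),\qquad (4,1),\qquad \big(3,\tfrac{3\sqrt3}{4}\big)
$$
for the triangular, rectangular and honeycomb grids. The finite grid is the quotient by a lattice $\Gamma$ of translations of the infinite grid. It has $N$ vertices and is vertex-transitive. We assume that the nonzero vectors of $\Gamma$ have length $\Omega(\sqrt N)$, as they do for the periodic $\sqrt N\times\sqrt N$ grids of~\cite{Wong,Nahimovs}. We write $|u-v|$ for the Euclidean distance on the torus. One unknown vertex $x$ is marked.

The Hilbert space is $\mathbb{C}^N\otimes\mathcal W$, where the workspace $\mathcal W$ has any finite dimension. Let $\Pi_v=\ket v\bra v\otimes I$. We identify a function $f$ on the vertices with the operator $\sum_v f(v)\Pi_v$ when it acts on this space. There are three kinds of operations.
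\begin{itemize}
\item A \emph{coin} is a unitary that commutes with every $\Pi_v$. Coins are free.
\item A \emph{step} is a unitary $U$ with $\Pi_uU\Pi_v=0$ unless $u$ and $v$ are equal or adjacent.
\item A \emph{query} is a unitary $O_x$ that acts as the identity at all vertices other than $x$.
\end{itemize}
A \emph{local algorithm} applies a fixed sequence of such operations to an initial state and then performs a measurement that outputs a vertex. Only the queries depend on $x$. This is the Z-local model of~\cite{AA}, in the form used in~\cite{Li}. We call the algorithm \emph{coined} if each of its steps is a shift, that is, a permutation of the basis states.

Our lower bound holds for arbitrary queries and initial states, and for the success probability averaged over $x$. Our algorithm starts at a single vertex and has the stated success probability for every $x$. It uses only the standard query, a sign flip at $x$ controlled by the workspace.

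We treat local and coined algorithms together by setting
\begin{equation}\label{eq:kappa}
\kappa=\frac{a}{2\pi\beta},\qquad
\beta=\begin{cases}4/3&\text{for local algorithms on the triangular grid,}\\ 1&\text{in all other cases.}\end{cases}
\end{equation}
Let $P$ be the transition matrix of the simple random walk on the grid, and let $P_\beta=I-\beta(I-P)$.

\subsection{Lackadaisical quantum walk}

The workspace has a basis state $\ket e$ for each of the $d$ edges at a vertex, and one more state $\ket\SA$ for the loop. With loop weight $l=d/N$, put
$$
\ket{s_l}=\frac1{\sqrt{d+l}}\Big(\sum_e\ket e+\sqrt l\,\ket\SA\Big),\qquad
\ket{\psi(0)}=\frac1{\sqrt N}\sum_v\ket v\ket{s_l}.
$$
The flip-flop shift $S$ exchanges the two states belonging to each edge and fixes the loops. The state after $t$ steps is $\ket{\psi(t)}=(U')^t\ket{\psi(0)}$, where
$$
U'=S\cdot\big((I-2\ket x\bra x)\otimes(2\ket{s_l}\bra{s_l}-I)\big).
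$$

\subsection{Multi-step quantum walk}\label{sec:multi}

Our algorithm is built from a loopless walk. If $\beta=1$, its coin space has one state for each edge at a vertex, and $S$ is the flip-flop shift.

If $\beta=4/3$, we use the upward-pointing triangles of the grid. Every edge lies in one of them and every vertex in three. The basis states are $\ket{v,\triangle}$ with $v\in\triangle$, and $S$ applies Grover's diffusion to the three states of each triangle, as in a staggered walk~\cite{Staggered}. The vertices of a triangle are pairwise adjacent, so this is a single step.

Let $\ket{s_c}$ be the uniform coin state and $A_0\ket v=\ket v\ket{s_c}$. In both cases $S$ is a Hermitian unitary and $A_0^\dagger SA_0=P_\beta$. (For $\beta=4/3$ both sides have entries $-1/3$ on the diagonal and $2/9$ on the edges.) The walk $W=S(2A_0A_0^\dagger-I)$ satisfies $(W+W^{-1})A_0=2A_0P_\beta$. By induction, $A_0^\dagger W^jA_0=\mathcal T_j(P_\beta)$, where $\mathcal T_j$ is the Chebyshev polynomial, $\mathcal T_j(\cos\theta)=\cos j\theta$.

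Choose an integer $k$, let $b=\lceil\sqrt k\rceil$, and add a counter with values $k+1,\dots,k+b$ to the workspace. Define
$$
A=A_0\otimes\frac1{\sqrt b}\sum_j\ket j,\qquad B=\sum_jW^j\otimes\ket j\bra j,\qquad R=B^\dagger(2AA^\dagger-I)B .
$$
Then
\begin{equation}\label{eq:L}
A^\dagger RA=I-2L,\qquad\text{where}\quad L=I-\Big(\frac1b\sum_{j=k+1}^{k+b}\mathcal T_j(P_\beta)\Big)^2 .
\end{equation}
Reflections built from controlled powers of a walk go back to~\cite{MNRS}. Here the counter is confined to a narrow window, so that the walker is almost never idle.

The multi-step walk starts in $A\ket\sigma$, where $\ket\sigma=N^{-1/2}\sum_v\ket v$. One iteration is
\begin{equation}\label{eq:Z}
Z=R\,(2AA^\dagger-I)\,(I-2A\ket x\bra xA^\dagger).
\end{equation}
It takes one query and $2(k+b)$ steps. If $\beta=1$, all these steps are shifts.


\section{Analysis}\label{sec:analysis}

In this section we prove two theorems. The first describes the lackadaisical walk. The second is our main result, and it implies~\eqref{eq:ellipse}.

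\begin{theorem}\label{thm:lack}
For $t=O(\sqrt{N\ln N})$, measuring the position of the lackadaisical walk after $t$ steps gives the marked vertex with probability
$$
\sin^4\Big(t\sqrt{\frac{\pi}{aN\ln N}}\Big)+o(1).
$$
\end{theorem}

\begin{theorem}\label{thm:main}
Let $T=T(N)$ and $Q=Q(N)$ be positive integers, let $\kappa$ be given by~\eqref{eq:kappa}, and let
$$
\Phi(T,Q)=\Big(\frac{\kappa N\ln N}{T^2}+\frac{N}{4Q^2}\Big)^{-1/2}.
$$
The best success probability of a local (respectively, coined) algorithm with at most $T$ steps and $Q$ queries is
$$
\sin^2\big(\min\{\Phi(T,Q),\pi/2\}\big)+o(1).
$$
\end{theorem}

Table~\ref{tab:const} compares the resulting running times. The numerical fits in~\cite{Nahimovs} have constants $1.31$ (triangular) and $1.56$ (honeycomb), with the base of the logarithm unspecified. With decimal logarithms, Theorem~\ref{thm:lack} gives the limits $1.25$ and $1.53$.

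\begin{table}[htb]
\centering
\begin{tabular}{lccc}
\hline
Grid & Lackadaisical walk & Best coined & Best local\\
 & $\sqrt{\pi a/4}$ & $\sqrt{\pi a/8}$ & $\sqrt{\pi a/(8\beta)}$\\
\hline
Triangular & $0.825$ & $0.583$ & $0.505$\\
Rectangular & $0.886$ & $0.627$ & $0.627$\\
Honeycomb & $1.010$ & $0.714$ & $0.714$\\
\hline
\end{tabular}
\caption{Steps needed for success probability $1-o(1)$, in units of $\sqrt{N\ln N}$.}
\label{tab:const}
\end{table}

Throughout, $N\to\infty$. In a vector identity, $o(1)$ denotes a vector whose norm tends to $0$.

\subsection{Spectral properties of the walks}

We need two standard facts. The first is a case of Szegedy's spectral lemma~\cite{Szegedy}.

\begin{lemma}\label{lem:rot}
Let $R$ be a Hermitian unitary and $\Pi$ an orthogonal projector. Let $y$ be a unit vector with $\Pi y=y$ and $\Pi Ry=y\cos\phi$, where $0<\phi<\pi$. Put
$$
y^\perp=\frac{Ry-y\cos\phi}{\sin\phi}=\frac{(R-I)y}{\sin\phi}+y\tan\frac\phi2 .
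$$
Then $y^\perp$ is a unit vector and $\big(R(2\Pi-I)\big)^ty=y\cos t\phi+y^\perp\sin t\phi$.
\end{lemma}

\begin{proof}
We have $\Pi y^\perp=0$ and $Ry=y\cos\phi+y^\perp\sin\phi$, so $\|y^\perp\|=1$. From $R^2=I$ we get $Ry^\perp=y\sin\phi-y^\perp\cos\phi$. Hence $R(2\Pi-I)$ rotates the plane of $y$ and $y^\perp$ by $\phi$.
\end{proof}

Write the eigenvalues of $P_\beta$ as $\cos\theta$ with $\theta\in[0,\pi]$. The angle $0$ occurs once, with eigenvector $\ket\sigma$. The symbol $\sum_\theta$ denotes a sum over the other $N-1$ angles. By vertex-transitivity, every diagonal entry of a function of $P_\beta$ equals its trace divided by $N$. The second fact is essentially Montroll's computation of hitting times~\cite{Montroll}.

\begin{lemma}\label{lem:spec}
For every $t>0$ there are $O(Nt^2)$ angles in $(0,t]$. Moreover,
$$
\sum_\theta\theta^{-2}=\kappa N\ln N+O(N).
$$
\end{lemma}

\begin{proof}
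Let $\lambda(\xi)=\frac1d\sum_e\exp(i\xi\cdot e)$, where $e$ runs over the edge vectors at one vertex. By the Fourier transform, the eigenvalues of $P$ are $\lambda(\xi)$ on the triangular and rectangular grids and $\pm|\lambda(\xi)|$ on the honeycomb grid. Here $\xi$ runs over the points of the dual lattice $\Gamma^*$ in the Brillouin zone. This lattice has density $aN/(2\pi)^2$, and its minimum distance and covering radius are $\Theta(N^{-1/2})$.

The negative branch of the honeycomb grid has $\theta\ge\pi/2$ and affects neither claim. On the remaining branch the eigenvalue is $1$ only at $\xi=0$. Since $\sum_ee=0$ and $\frac1d\sum_e(\xi\cdot e)^2=|\xi|^2/2$, it equals $1-|\xi|^2/4+O(|\xi|^3)$. So $\theta=\Omega(|\xi|)$, which gives the first claim, and $\theta^{-2}=\frac2\beta|\xi|^{-2}+O(|\xi|^{-1})$. Comparison with an integral gives
$$
\sum_\theta\theta^{-2}=\frac{aN}{(2\pi)^2}\cdot\frac2\beta\cdot2\pi\ln\sqrt N+O(N),
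$$
which is the second claim.
\end{proof}

The first claim shows that all nonzero angles are $\Omega(N^{-1/2})$. Summing over dyadic ranges, we also get
\begin{equation}\label{eq:dyadic}
\sum_{t_1\le\theta\le t_2}\theta^{-2}=O\Big(N\ln\frac{2t_2}{t_1}\Big),\qquad \sum_\theta\theta^{-4}=O(N^2).
\end{equation}

\subsection{Lackadaisical quantum walk}

\begin{proof}[Proof of Theorem~\ref{thm:lack}]
Here $\beta=1$ and all vectors are real. We have $U'=S(2\Pi-I)$, where $\Pi$ projects onto the space $\mathcal K$ of vectors
\begin{equation}\label{eq:K}
y=\sum_{v\ne x}g(v)\ket v\ket{s_l}+\ket x\ket w,\qquad \braket{s_l}{w}=0 .
\end{equation}
The energy $\mathcal E(y)=\bra y(I-S)\ket y$ is the sum over all edges of the squared difference of the two amplitudes on the edge. Let $\mathcal E'(y)$ be the part of this sum that comes from edges not containing $x$.

The vector $y_0=\ket{\psi(0)}-\sqrt{1+1/N}\,\ket{x,\SA}$ lies in $\mathcal K$ and is fixed by $S$, hence by $U'$. Let $y$ minimise the energy among unit vectors of $\mathcal K$ orthogonal to $y_0$, and write $\mathcal E(y)=1-\cos\phi$. Then $\Pi Sy=y\cos\phi$. We now determine $\phi$ and $y$.

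\emph{Upper bound on the energy.} Let $\gamma=(I-P)^+\ket x$, where $+$ denotes the pseudoinverse. Lemma~\ref{lem:spec} and~\eqref{eq:dyadic} give
$$
G:=\gamma(x)=\bra\gamma(I-P)\ket\gamma=\frac a\pi\ln N+O(1),\qquad \|\gamma\|^2=O(N).
$$
Take $g=(1-\gamma/G)/\sqrt N$ and $w=0$ in~\eqref{eq:K}. This vector is $\ket{\psi(0)}+o(1)$. Since $g(x)=0$, its energy is at most $\bra g(I-P)\ket g=1/(NG)$. Removing its component along $y_0$ preserves the energy and leaves squared norm $1/2+o(1)$. Therefore
\begin{equation}\label{eq:Eup}
\mathcal E(y)\le\frac{2+o(1)}{NG}.
\end{equation}

\emph{Shape of the minimiser.} Write $y$ as in~\eqref{eq:K} and extend $g$ to $x$ by
$$
g(x)=\frac{\sqrt{d+l}}{d}\sum_ew_e=-(1+o(1))\frac{w_\SA}{\sqrt N},
$$
where we used $\braket{s_l}w=0$. For an edge $e=xv$, the numbers $\sqrt{d+l}\,w_e$ and $g(v)$ differ by $O(\sqrt{\mathcal E(y)})$. The neighbours of $x$ are joined to each other by paths of bounded length that avoid $x$. So $g(x)-g(v)=O(\sqrt{\mathcal E(y)})$ for every neighbour $v$, and $\bra g(I-P)\ket g=O(\mathcal E(y))=o(1/N)$.

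The spectral gap of $P$ is $\Omega(1/N)$, so $g$ is within $o(1)$ in norm of its mean $\bar g$. Also $w_e=O(N^{-1/2})$. Thus $y$ is within $o(1)$ of the span of $\ket{\psi(0)}$ and $\ket{x,\SA}$. As $y\perp y_0$, we can choose its sign so that
\begin{equation}\label{eq:shape}
y=\frac{\ket{\psi(0)}+\ket{x,\SA}}{\sqrt2}+o(1),\qquad \bar g-g(x)=\frac{\sqrt2+o(1)}{\sqrt N}.
\end{equation}

\emph{Lower bound on the energy.} We have
$$
g(x)-\bar g=\bra\gamma(I-P)\ket g=\frac1d\sum_{\text{edges }uv}(\gamma(u)-\gamma(v))(g(u)-g(v)).
$$
The matrix $(I-P)^+$ is positive semidefinite with constant diagonal, so $\gamma$ is largest at $x$. The differences $\gamma(x)-\gamma(v)$ over the neighbours $v$ are therefore nonnegative, and their mean is $1-1/N$. So the edges at $x$ contribute $O(\sqrt{\mathcal E(y)})=o(N^{-1/2})$. By the Cauchy--Schwarz inequality, the other edges contribute at most $\sqrt{(1+1/N)G\,\mathcal E'(y)}$ in absolute value. With~\eqref{eq:shape} this gives $\mathcal E'(y)\ge(2-o(1))/(NG)$.

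Comparing with~\eqref{eq:Eup}, we obtain $\phi=(2+o(1))/\sqrt{NG}$ and
$$
\|\Pi_x(S-I)y\|^2=\mathcal E(y)-\mathcal E'(y)=o(\phi^2).
$$
Apply Lemma~\ref{lem:rot} with $R=S$. The last estimate gives $\Pi_xy^\perp=o(1)$. Since $\ket{\psi(0)}=y_0/2+y/\sqrt2+o(1)$, we get
$$
\Pi_x\ket{\psi(t)}=\frac{\cos t\phi-1}{2}\ket{x,\SA}+o(1).
$$
The squared norm of this vector is $\sin^4(t\phi/2)+o(1)$, as claimed.
\end{proof}

\subsection{Multi-step quantum walk}

We show that the multi-step walk gathers the walker near the marked vertex. A second, cheap search then finds the vertex itself. The idea of searching around the measured position is due to Ambainis {\it et al.}~\cite{ABNOR}.

\begin{lemma}\label{lem:walk}
Fix $\Lambda>0$ and let $k=\lceil\sqrt{\kappa\ln N/\Lambda}\,\rceil$. There is a radius $r=O(\sqrt N/\ln^{11/2}N)$ such that, after $t=O(\sqrt N)$ iterations of $Z$, the walker is within graph distance $r$ of $x$ with probability
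$$
\sin^2\Big(\frac{2t}{\sqrt{N(1+\Lambda)}}\Big)+o(1).
$$
\end{lemma}

\begin{proof}
\emph{Eigenvalues of $L$.} By~\eqref{eq:L} they are $L_\theta=1-(\frac1b\sum_j\cos j\theta)^2$. We claim that, uniformly in $\theta$,
\begin{align}
L_\theta&=(1+o(1))k^2\theta^2 &&\text{for }0<\theta\le k^{-2},\label{eq:small}\\
1\le 1/L_\theta&\le1+O(b^{-2}\theta^{-2}) &&\text{for }0<\theta\le\pi.\label{eq:large}
\end{align}
The first is Taylor's formula. For the second, let $h=|\frac1b\sum_j\exp(ij\theta)|$, so that $L_\theta\ge1-h^2$. If $b\theta\ge2\pi$, then $h\le\pi/(b\theta)\le1/2$. Otherwise
$$
1-h^2=b^{-2}\sum_{j,j'}\big(1-\cos(j-j')\theta\big)=\Omega(b^2\theta^2),
$$
as the pairs with $|j-j'|\le b/2$ show. This proves~\eqref{eq:large}.

There are $o(N)$ angles below $k^{-2}$, and the angles above $k^{-2}$ contribute $O(N\ln k)$ to $\sum_\theta\theta^{-2}$. Hence
\begin{equation}\label{eq:sumL}
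\sum_\theta\frac1{L_\theta}=(1+o(1))\frac{\kappa N\ln N}{k^2}+N-o(N)+O\Big(\frac{N\ln k}{b^2}\Big)=(1+\Lambda+o(1))N .
\end{equation}
The same estimates show that the least nonzero eigenvalue of $L$ is $L_{\min}=\Omega(k^2/N)$.

\emph{The rotation.} By continuity there is an $\varepsilon\in(0,L_{\min})$ with
$$
\frac1\varepsilon=\sum_\theta\frac1{L_\theta-\varepsilon}.
$$
Every term is at least $1$, so $\varepsilon\le1/(N-1)=o(L_{\min})$. Then~\eqref{eq:sumL} gives $1/\varepsilon=(1+\Lambda+o(1))N$. Put
$$
g=-\varepsilon\sqrt N\,(L-\varepsilon)^{-1}\ket x .
$$
By the choice of $\varepsilon$ we have $g(x)=0$. Also $\braket\sigma g=1$ and
$$
\|g-\sigma\|^2=\varepsilon^2\sum_\theta(L_\theta-\varepsilon)^{-2}\le\frac{\varepsilon}{L_{\min}-\varepsilon}=o(1).
$$
By~\eqref{eq:Z}, $Z=R(2\Pi-I)$ with $\Pi=A(I-\ket x\bra x)A^\dagger$. Let $y=Ag/\|g\|$, so that $\Pi y=y$. Since $(L-\varepsilon)g$ is a multiple of $\ket x$, equation~\eqref{eq:L} gives $\Pi Ry=(1-2\varepsilon)y$. Lemma~\ref{lem:rot} yields
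\begin{equation}\label{eq:final}
Z^tA\ket\sigma=A\ket\sigma\cos t\phi+y^\perp\sin t\phi+o(1),\qquad \phi=\frac{2+o(1)}{\sqrt{N(1+\Lambda)}} .
\end{equation}

\emph{Localisation of $y^\perp$.} Let $n=\lceil\sqrt N/\ln^6N\rceil$. Let $F$ be the Fej\'er polynomial of degree $n-1$, defined by $F(\sin^2\alpha)=\sin^2(n\alpha)/(n\sin\alpha)^2$. It satisfies $F(0)=1$ and $0\le F(z)\le\min\{1,1/(n^2z)\}$ on $(0,1]$. So $\widetilde F(z)=(1-F(z))/z$ is a polynomial of degree $n-2$. Put $g'=-\varepsilon\sqrt N\,\widetilde F(L)\ket x$. Both $L$ and $R$ move amplitude by at most $2(k+b)$ edges. Thus $(R-I)Ag'$ is supported within distance $r=2(k+b)n$ of $x$. By~\eqref{eq:L},
$$
\|(R-I)A(g-g')\|^2=4\bra{g-g'}L\ket{g-g'}=4\varepsilon^2\sum_\theta\frac1{L_\theta}\Big(F(L_\theta)+\frac{\varepsilon}{L_\theta-\varepsilon}\Big)^2 .
$$
By~\eqref{eq:dyadic} and~\eqref{eq:small}, the angles $\theta\le1/n$ contribute $O(Nk^{-2}\ln\ln N)=o(N)$ to the sum. For the other angles,~\eqref{eq:small} and~\eqref{eq:large} give $n^2L_\theta=\Omega(k^2)$. The bracket is then $o(1)$, so by~\eqref{eq:sumL} they also contribute $o(N)$. The squared norm is therefore $o(\varepsilon^2N)=o(\phi^2)$.

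By the second formula for $y^\perp$ in Lemma~\ref{lem:rot}, $y^\perp$ is within $o(1)$ of a vector supported in the ball of radius $r$ around $x$. The state $A\ket\sigma$ has probability $O(r^2/N)=o(1)$ in this ball. The lemma now follows from~\eqref{eq:final}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, the algorithm]
We prepare $A\ket\sigma$ in $O(\sqrt N)$ steps by spreading along a shortest-path tree. We then apply $Z^t$, copy the position $v$ into the workspace, and search a patch of side $O(r)$ that contains all vertices within distance $r$ of $v$.

For the last stage we use the algorithm of~\cite{AA}. With bounded error and $O(r\log^{5/2}r)$ steps and queries, it decides whether a square patch of side $O(r)$ in the rectangular grid contains a marked vertex. Each of its steps is a direct sum of unitaries acting on basis states at one vertex or at the two ends of an edge. In the rectangular coordinates of~\cite{Nahimovs}, these ends are at distance at most $3$ on each of our grids. So $O(1)$ shifts simulate such a step: bring the states of each summand to one vertex, apply a coin, and send them back. Bisection and majority voting locate the marked vertex with error $o(1)$ at an extra factor $O(\log^2N)$. The whole stage takes $O(r\log^{9/2}N)=o(\sqrt N)$ steps and queries.

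Given constants $\tau,q>0$, choose $\Lambda=q^2/\tau^2$ and $t=\lfloor q\sqrt N/2\rfloor$. The algorithm makes $(\tau+o(1))\sqrt{\kappa N\ln N}$ steps and $(q+o(1))\sqrt N/2$ queries. By Lemma~\ref{lem:walk} it succeeds with probability at least $\sin^2\big((\tau^{-2}+q^{-2})^{-1/2}\big)-o(1)$.

For general $T$ and $Q$, it is enough to consider subsequences along which $T/\sqrt{\kappa N\ln N}$ and $2Q/\sqrt N$ converge in $[0,\infty]$. If either limit is $0$, then $\Phi\to0$ and there is nothing to prove. Otherwise take $\tau$ and $q$ below the two limits, with $(\tau^{-2}+q^{-2})^{-1/2}$ arbitrarily close to the limit of $\min\{\Phi,\pi/2\}$.
\end{proof}

\subsection{Arbitrary local algorithm: a single operation}\label{sec:single}

We turn to the lower bound. The first lemma explains the constant $\beta$. For the rectangular grid, a corresponding sharp bound on one step appears in~\cite{Li}.

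\begin{lemma}\label{lem:step}
Let $U$ be a step (a shift, in the coined case) and $\psi$ a unit vector. There are real numbers $K(u,v)$, indexed by ordered pairs of adjacent vertices, such that for every real function $f$
\begin{equation}\label{eq:comm}
\|(fU-Uf)\psi\|^2=\sum_{u\sim v}K(u,v)(f(u)-f(v))^2 .
\end{equation}
They satisfy $\sum_{u\sim v}|K(u,v)|\le d$ and $\sum_{u\sim v}K(u,v)\le\beta+o(1)$, uniformly in $U$ and $\psi$.
\end{lemma}

\begin{proof}
For all $u,v$ put $K(u,v)=\re\bra\psi U^\dagger\Pi_uU\Pi_v\ket\psi$. The sum over $v$ is $\|\Pi_uU\psi\|^2$ and the sum over $u$ is $\|\Pi_v\psi\|^2$. Expanding both sides now proves~\eqref{eq:comm}. The first bound follows from $|K(u,v)|\le\frac12(\|\Pi_uU\psi\|^2+\|\Pi_v\psi\|^2)$.

If $U$ is a shift, then $K(u,v)$ is the probability of moving from $v$ to $u$, and the second sum is at most $1$.

For a general step, let $\zeta$ be a complex function with $|\zeta|=1$. The left side of~\eqref{eq:comm} is at most $2\|fU\psi\|^2+2\|f\psi\|^2$. Applying this to the real and imaginary parts of $\zeta$ gives
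$$
\sum_{u\sim v}K(u,v)|\zeta(u)-\zeta(v)|^2\le4 .
$$
In view of the first bound, it remains to find $\zeta$ with $|\zeta(u)-\zeta(v)|^2=4/\beta+o(1)$ on all edges. On the honeycomb grid take $\pm1$ on the two types of vertices. The infinite rectangular and triangular grids have proper colourings of the form $\exp(i\xi\cdot v)$, by square and cube roots of unity respectively. These give the values $4$ and $3$. Moving $\xi$ by $O(N^{-1/2})$ to a point of $\Gamma^*$ makes the function well defined on the finite grid.
\end{proof}

Fix an algorithm. At a given moment, let $\psi_x$ be its state when $x$ is marked, and let $\psi$ be its state when all queries are omitted. Write $\E_x$ for the average over $x$. As in~\cite{BBBV,Zalka}, we follow the overlap
$$
c=\E_x\re\braket\psi{\psi_x}.
$$
Li's idea~\cite{Li} is to insert into this overlap a potential that vanishes at $x$, so that only steps can change it. We use a separate potential for each distance scale, and we also follow the probability that the walker is at that scale.

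Fix a large integer $J$, independent of $N$. In terms that tend to zero with $N$, the implied constants may depend on $J$. Let $\rho=\lfloor N^{1/(2J+6)}\rfloor$. For $j=1,\dots,J$ define two continuous functions of the distance $\delta=|v-x|$:
\begin{itemize}
\item $f_{j,x}(v)$ is $0$ for $\delta\le3\rho^j$, is $1$ for $\delta\ge\rho^{j+1}/3$, and is linear in $\ln\delta$ in between;
\item $\chi_{j,x}(v)$ is $0$ for $\delta\notin(\rho^j,\rho^{j+1})$, is $1$ for $2\rho^j\le\delta\le\rho^{j+1}/2$, and is linear in $\delta$ on the two remaining intervals.
\end{itemize}
Put
$$
c_j=\E_x\re\bra\psi f_{j,x}\ket{\psi_x},\qquad m_j=\E_x\bra{\psi_x}\chi_{j,x}\ket{\psi_x},\qquad m_0=\E_x\|\Pi_x\psi_x\|^2,
$$
and $\omega=\sqrt{(J+4)/(\kappa N\ln N)}$. Coins change none of $c$, $c_j$, $m_j$ and $m_0$.

\begin{lemma}\label{lem:rules}
For large $N$ and $1\le j\le J$ the following hold.
\begin{enumerate}
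\item[(a)] At every moment $|c-c_j|=O(\rho^{j+1}/\sqrt N)$ and $m_0+m_1+\dots+m_J\le1-c^2+o(1)$.
\item[(b)] A query preserves $c_j$, $m_j$ and $m_0$. It changes $c$ by at most $2\sqrt{m_0/N}$.
\item[(c)] A step preserves $c$. It changes $m_j$ by at most $d\rho^{-j}$, and it changes $c_j$ by at most $\omega\sqrt{m_j}$, with $m_j$ taken after the step.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $D_x$ project onto the vertices within distance $\rho^{j+1}$ of $x$. Since $\psi$ does not depend on $x$, we have $\E_x\|D_x\psi\|^2=O(\rho^{2j+2}/N)$. This gives the first claim, because $0\le1-f_{j,x}\le D_x$. For $j=J$ it also gives
$$
|c|\le\E_x\|D_x\psi\|+\E_x\|(I-D_x)\psi_x\|\le O(\rho^{-2})+\sqrt{1-\E_x\|D_x\psi_x\|^2}.
$$
The second claim follows, because $\Pi_x+\chi_{1,x}+\dots+\chi_{J,x}\le D_x$.

(b) A query commutes with every $\Pi_v$, and $f_{j,x}O_x=f_{j,x}$. The change in $c$ is at most $2\E_x\big(\|\Pi_x\psi\|\,\|\Pi_x\psi_x\|\big)\le2\sqrt{m_0/N}$.

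(c) The same unitary $U$ acts on $\psi$ and $\psi_x$, so $c$ is preserved. The function $\chi_{j,x}$ changes by at most $\rho^{-j}$ along an edge. So its commutator with $U$ has at most $d$ nonzero blocks in each row and column, each of norm at most $\rho^{-j}$. This bounds the change in $m_j$.

The change in $c_j$ is $\E_x\re\braket{\varphi_x}{U\psi_x}$, where $\varphi_x=(f_{j,x}U-Uf_{j,x})\psi$. The vector $\varphi_x$ is supported where $\chi_{j,x}=1$. By the Cauchy--Schwarz inequality, it is enough to show that $\E_x\|\varphi_x\|^2\le\omega^2$. For every edge $uv$,
\begin{align*}
\E_x(f_{j,x}(u)-f_{j,x}(v))^2
&=\frac{1+o(1)}{aN}\int_{3\rho^j}^{\rho^{j+1}/3}\!\!\int_0^{2\pi}\frac{\cos^2\alpha}{\delta^2\ln^2(\rho/9)}\,\delta\,d\alpha\,d\delta\\
&=(1+o(1))\frac{2\pi(J+3)}{aN\ln N}.
\end{align*}
To justify the first equality, note that the annulus embeds in the torus. Inside it, the squared difference equals the squared directional derivative up to $O(\delta^{-3}\ln^{-2}\rho)$, and the latter varies by the same order over a cell of the grid. Near each boundary circle there are $O(\delta)$ terms of size $O(\delta^{-2}\ln^{-2}\rho)$. The total error in the sum over $x$ is thus $O(\rho^{-j}\ln^{-2}\rho)$, while the integral is $\pi/\ln(\rho/9)$.

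Lemma~\ref{lem:step} now gives $\E_x\|\varphi_x\|^2\le(J+3+o(1))/(\kappa N\ln N)\le\omega^2$.
\end{proof}

\subsection{Arbitrary local algorithm: the whole run}

By Lemma~\ref{lem:rules}, an effective query needs probability at $x$, and effective steps need probability at every distance scale. The two demands compete for the same total probability, which suggests~\eqref{eq:ellipse}. An algorithm might try to avoid this by making its queries in bursts, and meeting the two demands at different times. The next lemma shows that no such schedule helps.

\begin{lemma}\label{lem:key}
Let $M$ and $s$ be bounded below by positive constants. Consider a segment of the run with $T$ steps and $Q$ queries, over which $c$ decreases by at least $M$. Suppose that $m_0+\dots+m_J\le s^2$ throughout the segment. Then for large $N$
$$
M\le\big(1+O(J^{-1/2})\big)\,s\,\Phi(T,Q),
$$
with an absolute implied constant.
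\end{lemma}

\begin{proof}
Both $c$ and $c_1$ change over the segment, so $Q\ge1$ and $T\ge1$.

\emph{Weights.} Give the $i$-th query a weight $\mu_i\ge0$, equal to the amount by which it lowers the running minimum of $c$ in the segment. The weights sum to at least $M$. Scale them down so that the sum is exactly $M$. Let $m_0^{(i)}$ be the value of $m_0$ at the $i$-th query. By Lemma~\ref{lem:rules}(b) and convexity,
\begin{equation}\label{eq:query}
s^2\ge\frac1M\sum_i\mu_i\,m_0^{(i)}\ge\frac N{4M}\sum_i\mu_i^3\ge\frac{NM^2}{4Q^2}.
\end{equation}
If $T>\sqrt N\ln N$, then $\kappa N\ln N/T^2=o(1)$ and~\eqref{eq:query} already proves the lemma. So assume that $T\le\sqrt N\ln N$.

Attach each query to the last step of the segment before it, or to the first step if there is none. Let $\mu(t)$ be the total weight attached to step $t$. For $j\ge1$ let $m_j(t)$ be the value of $m_j$ after that step. Write $\E_t$ for the average over $t=1,\dots,T$, and put
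$$
\eta=\frac3{\sqrt J},\qquad z(t)=\eta+\frac TM\mu(t),\qquad\text{so that}\quad \E_t[z]=1+\eta .
$$
If the $i$-th query is attached to step $t$, then $m_0^{(i)}+\sum_{j\ge1}m_j(t)\le s^2+O(1/\rho)$. Average this with weights $\mu_i/M$ and use~\eqref{eq:query}. Then add $\eta$ times the inequality $\sum_{j\ge1}\E_t[m_j]\le s^2$. The result is
\begin{equation}\label{eq:budget}
\frac{NM^2}{4Q^2}+\sum_{j=1}^J\E_t[z\,m_j]\le(1+\eta)s^2+o(1).
\end{equation}
It remains to bound the sum from below.

\emph{Time scales.} For $n\ge0$, split the steps into consecutive blocks of length $\rho^n$, the last one possibly shorter. We call them $n$-blocks. These partitions are nested. Let $z_n(t)$ be the mean of $z$ over the $n$-block containing $t$. By Jensen's inequality, the mean of $1/z_{j-1}$ over a $(j+2)$-block is at least the value of $1/z_{j+2}$ on that block. Put
$$
\Delta_j=\E_t[1/z_{j-1}]-\E_t[1/z_{j+2}]\ge0 .
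$$
Since $0<1/z_n\le1/\eta$, telescoping gives
\begin{equation}\label{eq:tele}
\sum_{j=1}^J\Delta_j\le\frac3\eta .
\end{equation}

On a $(j-1)$-block, $m_j$ varies by at most $d/\rho$, by Lemma~\ref{lem:rules}(c). Hence
\begin{equation}\label{eq:slow}
\E_t[z\,m_j]=\E_t[z_{j-1}m_j]+o(1).
\end{equation}

Now take a $(j+2)$-block $\mathcal I$ together with its attached queries. Their total weight is at most the largest decrease of $c$ between two moments of this part of the run. Replacing $c$ by $c_j$ and using Lemma~\ref{lem:rules}, we get
$$
\sum_{t\in\mathcal I}\mu(t)\le\omega\sum_{t\in\mathcal I}\sqrt{m_j(t)}+O(\rho^{j+1}/\sqrt N).
$$
There are at most $T/\rho^{j+2}+1$ such blocks, so the error terms add up to $O(\rho^{-1}\ln N)=o(1)$. Put
$$
\nu=\frac{\omega T}{M}\sqrt{m_j},\qquad \lambda=\min\{z_{j+2}^2,3\}.
$$
The function $\lambda$ is bounded, and it is constant on each $(j+2)$-block. Multiplying the inequality for $\mathcal I$ by $\lambda/M$ and summing over the blocks gives
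\begin{equation}\label{eq:flux}
\E_t[\lambda\nu]\ge\E_t[\lambda z_{j+2}]-3\eta-o(1).
\end{equation}

\emph{The cost of one distance scale.} We use two pointwise inequalities:
$$
z_{j-1}\nu^2\ge2\lambda\nu-\frac{\lambda^2}{z_{j-1}},\qquad
2\lambda z_{j+2}-\frac{\lambda^2}{z_{j+2}}\ge3z_{j+2}-2 .
$$
The first follows by completing the square. If $z_{j+2}^2\le3$, the second says $z_{j+2}^3\ge3z_{j+2}-2$, which holds by convexity. Otherwise its left side is at least $3z_{j+2}$. Also, $\lambda^2\le9$ and the blockwise Jensen inequality give
$$
\E_t[\lambda^2/z_{j-1}]\le\E_t[\lambda^2/z_{j+2}]+9\Delta_j .
$$
Combining these three inequalities with~\eqref{eq:flux}, we obtain
$$
\E_t[z_{j-1}\nu^2]\ge\E_t[3z_{j+2}-2]-6\eta-9\Delta_j-o(1)=1-3\eta-9\Delta_j-o(1).
$$

Sum over $j$ and use~\eqref{eq:tele}. Since $3\eta J+27/\eta=18\sqrt J$,
$$
\sum_{j=1}^J\E_t[z_{j-1}m_j]\ge\frac{M^2}{\omega^2T^2}\big(J-18\sqrt J-o(1)\big).
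$$
With~\eqref{eq:budget} and~\eqref{eq:slow} this gives
$$
M^2\Big(\frac N{4Q^2}+\frac{J-18\sqrt J-o(1)}{J+4}\cdot\frac{\kappa N\ln N}{T^2}\Big)\le\Big(1+\frac3{\sqrt J}\Big)s^2+o(1),
$$
which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, the lower bound]
Fix $\alpha\in(0,\pi/2)$. Consider any sequence of algorithms, with $N\to\infty$, whose average success probabilities $p$ satisfy $\liminf p>\sin^2\alpha$. It is enough to show that $\liminf\Phi(T,Q)\ge\alpha$.

Initially $c=1$. Let $E_x$ be the element of the final measurement that outputs $x$. Splitting the identity into $E_x$ and $I-E_x$ gives
$$
|\braket\psi{\psi_x}|\le\sqrt{\bra\psi E_x\ket\psi}+\sqrt{1-\bra{\psi_x}E_x\ket{\psi_x}} .
$$
Since $\sum_xE_x\le I$, at the end of the run $c\le N^{-1/2}+\sqrt{1-p}$. For large $N$ this is less than $\cos\alpha$.

Fix an integer $n$ and put $\alpha_i=i\alpha/n$. For $i=1,\dots,n$, cut the run at the first moment when $c\le\cos\alpha_i$. One operation changes $c$ by at most $2/\sqrt N$. So over the $i$-th segment $c$ decreases by at least $\cos\alpha_{i-1}-\cos\alpha_i-o(1)$, and it stays above $\cos\alpha_i-o(1)$. By Lemma~\ref{lem:rules}(a), we can apply Lemma~\ref{lem:key} to this segment with $s=\sin\alpha_i+o(1)$. Concavity of the sine gives
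$$
\cos\alpha_{i-1}-\cos\alpha_i\ge\frac\alpha n\sin\alpha_{i-1}\ge\frac\alpha n\cdot\frac{i-1}{i}\sin\alpha_i .
$$
If the segment has $T_i$ steps and $Q_i$ queries, it follows that
$$
\frac\alpha n\cdot\frac{i-1}i-o(1)\le\big(1+O(J^{-1/2})\big)\Phi(T_i,Q_i).
$$
The function $\Phi$ is increasing in both arguments. It is also superadditive, by the reverse Minkowski inequality with exponent $-2$. Summing over $i$ therefore gives
$$
\alpha\Big(1-\frac{1+\ln n}{n}\Big)\le\big(1+O(J^{-1/2})\big)\liminf\Phi(T,Q).
$$
Letting $n$ and $J$ tend to infinity completes the proof.
\end{proof}


\section{Conclusions}\label{sec:conclusions}

We have determined, up to $o(1)$, the best probability of finding a single marked vertex on the triangular, rectangular and honeycomb grids with any given numbers of steps and queries. For success probability $1-o(1)$, the least number of steps is asymptotically $\frac\pi2\sqrt{\kappa N\ln N}$ and the least number of queries is $\frac\pi4\sqrt N$. The two cannot be attained together. By~\eqref{eq:ellipse}, attaining the first forces $Q/\sqrt N\to\infty$, and attaining the second forces $T/\sqrt{N\ln N}\to\infty$.

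The lackadaisical walk with loop weight $d/N$ reaches success probability $1-o(1)$, as the simulations of~\cite{Wong,Nahimovs} suggested. It takes $\sqrt2$ times as many steps as the best coined algorithm, and it makes a query in each of them. With asymptotically the same number of steps, the coined multi-step algorithm needs only $(\frac{\pi}{2\sqrt2}+o(1))\sqrt N$ queries. On the triangular grid, diffusion over triangles saves a further factor $2/\sqrt3$ in steps over every coined algorithm. The corresponding trade-offs for several marked vertices and for other periodic graphs are left for future work.


\end{document}
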